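\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\Tinf}{\mathcal T_\infty}
\newcommand{\Fthin}{\mathcal F_{\mathrm{thin}}}
\newcommand{\tw}{\tilde\omega}
\newcommand{\bF}{\mathbf F}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\nv}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp Scarring for Minimal Hypersurfaces in Complete Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

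\begin{abstract}
Let $S$ be a closed, $2$-sided, strictly stable minimal hypersurface in a complete manifold $M^{n+1}$, $3\le n+1\le 7$. Suppose that $S$ lies in a compact domain whose boundary, apart from $S$, has less area than $S$. This is automatic if $M$ is closed, has finite volume, or has a thin foliation at infinity. For a $C^\infty$-dense set of complete metrics, we show that every such $S$ is the normalized limit of connected minimal hypersurfaces $\Sigma_k$ whose area tends to infinity but stays bounded outside each neighborhood of $S$. The normalized area measures converge at the optimal rate $1/\mathrm{Area}(\Sigma_k)$. For generic metrics thick at infinity the $\Sigma_k$ can be taken closed, with an arbitrarily small loss in the rate. A main step is to prove that the cylindrical Weyl law has a bounded remainder.
\end{abstract}
\maketitle

\section{Introduction}

Almgren--Pitts min-max theory \cite{Pitts,SS} now yields many minimal hypersurfaces in every closed manifold of dimension $3$ to $7$. Building on the work of Marques--Neves \cite{MN16,MN17}, Song \cite{Song} proved that there are always infinitely many. The Weyl law \cite{LMN} and the multiplicity one theorem \cite{Zhou} describe their areas. In complete non-compact manifolds existence depends on the ends; see \cite{Gromov,CL,SongD}.

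Less is known about where these hypersurfaces lie. For generic metrics on a closed manifold their union is dense \cite{IMN}, and some sequence of them equidistributes \cite{MNS}. Song--Zhou \cite{SZ} proved that generically there is also a sequence $\Sigma_k$ \emph{scarring} along each stable hypersurface $S$: the areas $\|\Sigma_k\|$ diverge, and the normalized varifolds converge to that of $S$. Their rate is $1/\log\|\Sigma_k\|$, and they note that the logarithm can be replaced by any function growing more slowly than all powers. X.~Li \cite{XLi} extended generic scarring, without a rate, to complete metrics that are thick at infinity and have a thin foliation at infinity. In this paper we find the correct rate, and we replace the thin foliation by a condition on one compact domain. For a dense set of metrics we also remove thickness.

Throughout, $M^{n+1}$ is connected and $3\le n+1\le 7$. Minimal hypersurfaces are smooth, properly embedded and without boundary. The letter $S$ denotes one that is connected, closed and $2$-sided.

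\begin{defn}
We call $S$ \emph{dominant} if there is a compact domain $W\subset M$ with smooth boundary, containing $S$ either in its interior or as a boundary component, such that $\|\partial W\setminus S\|<\|S\|$.
\end{defn}

Every $S$ is dominant if $M$ has a compact exhaustion whose boundary areas tend to zero. This covers closed manifolds, manifolds with a thin foliation at infinity and, by the coarea formula, manifolds of finite volume.

Write $\nv{\Sigma}=[\Sigma]/\|\Sigma\|$ for the normalized varifold of $\Sigma$. The varifold distance $\bF(V,V')$ is the supremum of $|V(f)-V'(f)|$ over $1$-Lipschitz functions $f$ on the Grassmann bundle with $|f|\le1$. Using only functions of the base point gives a distance $\bF_0\le\bF$ between the area measures. Let $\Int(\Tinf)$ be the interior of the set of complete metrics that are thick at infinity; the definitions are recalled below.

\begin{thm}[Main Theorem]\label{main}
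Let $M^{n+1}$ be a smooth manifold with $3\le n+1\le7$, and let $\psi:(0,\infty)\to(0,\infty)$ be any function with $\psi(x)\to\infty$ as $x\to\infty$.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item For every $g$ in a $C^\infty$-dense set of complete metrics on $M$, the following holds. For each dominant, strictly stable $S\subset(M,g)$ there are a constant $C$ and connected, complete minimal hypersurfaces $\Sigma_k$ of finite area such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\Sigma_k\cap S=\emptyset$,
\item $\|\Sigma_k\|\to\infty$,
\item $\displaystyle \bF_0(\nv S,\nv{\Sigma_k})\le\frac{C}{\|\Sigma_k\|}$ and $\displaystyle\bF(\nv S,\nv{\Sigma_k})\le \frac{C\sqrt{\log\|\Sigma_k\|}}{\|\Sigma_k\|}$.
\end{enumerate}
\item For every $g$ in a $C^\infty$-generic subset of $\Int(\Tinf)$ in the sense of Baire, and each dominant, stable $S$, there are connected, closed minimal hypersurfaces $\Sigma_k$ satisfying \emph{(i)--(iii)} with $\psi(\|\Sigma_k\|)$ in place of $C$.
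\item If $M$ is closed and the $\Sigma_k$ are not required to be connected, then in \emph{(2)} one can also arrange that
$\big|\,\|\Sigma_k\|-\Index(\Sigma_k)\,\|S\|\,\big|\le\psi(\|\Sigma_k\|)$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (2) contains \cite[Theorem 1.1]{XLi}, part (3) contains \cite[Theorem 0.1]{SZ}, and part (1) answers the existence problem in \cite[Question 1]{XLi}. The rates are new for closed manifolds as well.
\begin{enumerate}[label=(\alph*)]
\item The first bound in (iii) implies that $\Sigma_k$ has area at most $C/r$ outside the $r$-neighborhood of $S$, for all $k$ and all $r\le1$.
\item That bound is optimal, and the second is optimal up to the factor $\sqrt{\log\|\Sigma_k\|}$. Indeed, for any complete metric and any strictly stable $S$, all minimal hypersurfaces $\Sigma$ of finite area disjoint from $S$ satisfy $\bF_0(\nv S,\nv\Sigma)\ge c/(1+\|\Sigma\|)$, by Theorem \ref{const}.
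\item Dominance cannot be omitted: Proposition \ref{example} gives an open set of counterexamples in $\Int(\Tinf)$.
\end{enumerate}
\end{rmk}

\subsection*{Motivations}
Scarring takes its name from the concentration of Laplace eigenfunctions; see \cite{SZ} for this analogy. Explicit constructions suggest what a scarring sequence should look like. Colding--De Lellis \cite{CD} found metrics with minimal surfaces accumulating on a stable sphere. For an open set of antipodally symmetric metrics on $\mathbb S^3$, Qiu--Yin \cite{QY} recently built minimal spheres from two disks and arbitrarily many sheets near a stable sphere. In their examples the new area appears only very close to $S$. Theorem \ref{main}(1) shows that this behavior needs no special geometry.

\medskip
\noindent\textbf{Classes of metrics.} Following \cite{Gromov,SongD}, a complete metric is \emph{thick at infinity} if every connected complete minimal hypersurface of finite area is closed. These metrics form the class $\Tinf$, which contains all metrics of bounded geometry. A complete metric has a \emph{thin foliation at infinity} if the areas of the level sets of some proper Morse function $M\to[0,\infty)$ tend to zero. These metrics form the class $\Fthin$, and \cite{XLi} treats $\Fthin\cap\Int(\Tinf)$. As in those papers, spaces of metrics carry the strong (Whitney) $C^\infty$-topology, in which they are Baire spaces. The topology of smooth convergence on compact sets is called the weak topology.

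Theorem \ref{main} does not cover every metric, and two small losses remain in its rates. We have not been able to settle the following.

\begin{question}
Does scarring occur along each dominant, strictly stable $S$ for every complete metric?
\end{question}

\begin{question}
Can the factor $\sqrt{\log\|\Sigma_k\|}$ be removed? Can $\psi$ be replaced by a constant in (2)?
\end{question}

\subsection*{Challenges and ideas}
We follow the strategy of \cite{SZ}: attach a cylinder along $S$ as in \cite{Song}, and differentiate the widths $\tw_p$ along a path of metrics as in \cite{MNS}. The known estimate is $\tw_p=p\|S\|+O(p^{1/(n+1)})$. We prove that $\tw_p=p\|S\|+O(1)$. If the metric is expanded only away from $S$, then the derivative of $\tw_p$ measures the area of the min-max hypersurface away from $S$, and its integral is bounded independently of $p$. Fatou's lemma then gives a single metric that works for infinitely many $p$. This step is in the spirit of Struwe's monotonicity trick \cite{Struwe}.

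Without a thin foliation, the widths of a compact exhaustion may diverge. We therefore deform $\partial W\setminus S$ to a stable hypersurface, keeping its area below $\|S\|$, and discard what lies beyond. Song used a similar constrained minimization in \cite[Section 2]{SongD}, after Gromov \cite{Gromov}. The deformation itself sweeps out the region that we keep, and so the remainder is bounded uniformly.

Two more points need attention. The constancy theorem of \cite{SZ} loses a square root, and we use strict stability to obtain a linear estimate. Also, non-compact minimal hypersurfaces are not known to persist under perturbation, so different $S$ cannot be treated one after another. We treat them all at once by a random conformal change.

\subsection*{Organization}
Section \ref{s2} contains the estimates for cylindrical widths and states the constancy theorem. Section \ref{s3} proves scarring for almost every metric on an explicit path. Theorem \ref{main} is proved in Section \ref{s4}, and the constancy theorem in the Appendix.

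\section{Cylindrical Widths and Associated Min-max Theory}\label{s2}

\subsection{Min-max theory with strictly stable boundary}
A \emph{weighted minimal hypersurface} is a varifold $V=\sum m_i[\Gamma_i]$, where the $\Gamma_i$ are the components of a minimal hypersurface and the $m_i$ are positive integers. We write $\mu_V$ for its area measure, $\|V\|$ for its mass and $\nv V=V/\|V\|$. Its index is the Morse index of its support.

Let $S$ be strictly stable. A \emph{collar} of $S$ is a neighborhood $S\times[-\delta,\delta]$, with second coordinate $s$ and $S=\{s=0\}$, on which
\begin{equation}\label{collar}
sH\ge c_0s^2,\qquad H:=\dv(\nabla s/|\nabla s|),
\end{equation}
for some $c_0>0$. The normal graphs of small multiples of the first Jacobi eigenfunction form a collar. A collar for $g$ is also one, with uniform constants, for all $C^3$-close metrics in which $S$ is minimal. By the maximum principle at the extrema of $s$, the only minimal hypersurface contained in a collar is $S$.

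Below, $q$ is a sufficiently large integer.

\begin{lem}\label{cpt}
Let $g_j\to g$ in $C^q_{\mathrm{loc}}$. Let $V_j$ be weighted minimal hypersurfaces for $g_j$, defined on open sets exhausting $M$, with mass at most $A$ and index at most $p$. Then a subsequence converges as varifolds to a weighted minimal hypersurface $V$, possibly zero, with the same bounds. The supports converge locally in the Hausdorff sense.

If $S$ is minimal for all $g_j$, strictly stable for $g$, and disjoint from all $\spt V_j$, then it is disjoint from $\spt V$.
\end{lem}

\begin{proof}
The first part is Sharp's compactness theorem \cite{Sharp}, whose proof is local; it is used in this form in \cite{SongD}. Suppose that $\spt V$ meets $S$. The parts of $V_j$ in one half of the open collar then subconverge to a minimal hypersurface touching $S$ from one side. By the maximum principle, $S$ is a component of $\spt V$. For small $\eta>0$, the set $\{|s|=\eta\}$ therefore misses $\spt V$, and it misses $\spt V_j$ for large $j$. So $\spt V_j$ has a component inside $\{|s|<\eta\}$. This component must be $S$, a contradiction.
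\end{proof}

For a compact connected manifold with boundary $K$, let $\omega_p(K)$ be its $p$-width \cite{MN17,LMN}. This is the infimum of the maximal mass over flat-continuous families $\Phi$ of relative mod $2$ cycles, with no concentration of mass, such that $\Phi^*\bar\lambda^p\neq0$. The class $\bar\lambda$ has degree one. It is nonzero on a loop of boundaries exactly when the loop lifts to a path from a set to its complement.

Let $(N,h)$ be compact and connected with $\partial N\ne\emptyset$. Put $N_L=N\cup(\partial N\times[0,L])$, with the product metric on the cylinders. The \emph{cylindrical $p$-width} is $\tw_p(N,h)=\lim_{L\to\infty}\omega_p(N_L)$. From the definition,
\begin{equation}\label{lip}
h'\le\lambda h,\ \lambda\ge1\quad\Longrightarrow\quad\tw_p(N,h')\le\lambda^{n/2}\,\tw_p(N,h).
\end{equation}
Hence $\tw_p$ is locally Lipschitz in $h$ for the $C^0$-norm. The next theorem is due to Song \cite{Song}; see also Y.~Li \cite{YLi}. We use the form given in \cite[Theorems 1.2 and 1.3]{SZ}.

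\begin{thm}\label{song}
Let $h$ be a $C^q$ metric for which all components of $\partial N$ are strictly stable minimal hypersurfaces, and let $A$ be the largest of their areas. Then $\tw_p(N,h)\ge pA$. Moreover, the set $\mathcal V_p(N,h)$ of closed weighted minimal hypersurfaces in $\Int N$ with mass $\tw_p(N,h)$ and index at most $p$ is non-empty.
\end{thm}

\subsection{The cylindrical Weyl law with bounded remainder}
We combine the polynomial sweepouts of \cite[Section 5]{MN17} with an observation that underlies Guth's bend-and-cancel argument \cite{Guth}: a fixed hypersurface is counted at most once in a mod $2$ sum. Here $\partial^*E$ is the reduced boundary of $E$ in the interior of $K$.

\begin{lem}\label{sweep}
Let $\{E_\tau\}_{\tau\in[0,1]}$ be an $L^1$-continuous path of sets of finite perimeter in $K$, from $\emptyset$ to $K$, whose boundaries have no concentration of mass. Let $Z\subset K$ be a Borel set with $\Hn(\partial^*E_\tau\setminus Z)\le A$ for all $\tau$. Then $\omega_p(K)\le pA+\Hn(Z)$ for all $p$.
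\end{lem}

\begin{proof}
Let $\gamma(\tau)$ be the relative cycle $\partial E_\tau$, and put $\gamma(\tau)=0$ for $\tau\notin[0,1]$. Then $\gamma$ is flat-continuous on $\mathbb R$. View $\mathbb{RP}^p$ as the set of nonzero real polynomials $Q$ of degree at most $p$, up to scale, and set
\[
\Phi(Q)=\sum_{\tau\in\mathbb R,\ Q(\tau)=0}\gamma(\tau)\pmod 2,
\]
counting roots with multiplicity. Near a real root of $Q$ of multiplicity $\mu$, a nearby polynomial has a number of real roots congruent to $\mu$ mod $2$. Roots near infinity contribute nothing. Hence $\Phi$ is continuous. It has no concentration of mass, being a sum of at most $p$ values of $\gamma$.

On the loop $\cos\alpha+x\sin\alpha$, $0\le\alpha\le\pi$, the map $\Phi$ runs once through $\gamma$. So $\Phi^*\bar\lambda$ generates $H^1(\mathbb{RP}^p;\mathbb Z_2)$, and $\Phi^*\bar\lambda^p\ne0$. Finally, $\Phi(Q)$ has mass at most $pA$ outside $Z$. Its multiplicity is at most one, so its mass in $Z$ is at most $\Hn(Z)$.
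\end{proof}

\begin{thm}\label{weyl}
In the setting of Theorem \ref{song}, there is $C=C(N,h)$ such that
\[
pA\le\tw_p(N,h)\le pA+C\qquad\text{for all }p.
\]
\end{thm}

\begin{proof}
Extend $N$ slightly past its boundary. Cover $N$ by geodesic balls $B_1,\dots,B_J$ so small that all concentric spheres in them have area at most $A$. In $N_L$, fill the cylinders one at a time, slice by slice. Then add $N\cap B_1,\dots,N\cap B_J$ in turn, growing each ball from its center. Outside $Z=\partial N\cup\bigcup_j(N\cap\partial B_j)$, the boundary at each time lies in one slice or one sphere. Lemma \ref{sweep} gives the upper bound with $C=\Hn(Z)$, which is independent of $L$.
\end{proof}

\subsection{A bound independent of the ends}
\begin{prop}\label{unif}
Let $S\subset(M,g)$ be dominant and strictly stable, with collar $\{|s|\le\delta\}$. There are a compact domain $M_0\subset M$ containing the collar, and constants $\delta_1\in(0,\delta/2)$, $t_1>0$ and $C_1$, with the following property.

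Let $(\tilde M,g)$ be any closed manifold containing $M_0$ isometrically. Then $\tilde M$ contains a closed, $2$-sided, stable minimal hypersurface $T$, possibly empty or disconnected, which misses $\{|s|\le\delta_1\}$. Some component of $\tilde M\setminus(S\cup T)$ adjacent to $S$ has a metric completion $N$ satisfying
\begin{equation}\label{bound}
p\|S\|\le\tw_p(N,h)\le p\|S\|+C_1\qquad\text{for all }p,
\end{equation}
whenever $h=g$ near $S$, $h\le e^{4t_1/n}g$, and $\partial N$ is minimal and strictly stable for $h$. If $M$ is closed, one can take $\tilde M=M$ and $T=\emptyset$.
\end{prop}

\begin{proof}
Take $W$ from the definition of dominance, with $W=M$ if $M$ is closed. Put $a=\|\partial W\setminus S\|$. Fix $a<b<b'<\|S\|$ and $t_1>0$ with $e^{2t_1}b'<\|S\|$. Cover $W$ by small geodesic balls $B_1,\dots,B_J$ in which all concentric spheres have area at most $b$. Let $M_0$ contain the collar and the closures of these balls in its interior.

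\emph{Step 1: chains.} Cut $\tilde M$ along $S$. This gives a compact manifold $X$ bounded by two copies $S^\pm$ of $S$. Attach to $S^\pm$ a copy $H^\pm$ of the half collar that was cut away from it, and call the resulting smooth Riemannian manifold $X'$. Let $W'$ be the union of $W\setminus S$ with those $H^\pm$ adjacent to it. We may assume that $H^+\subset W'$. Let $\mathcal A$ be the class of sets of finite perimeter in $X'$ that agree with $W'$ on $H^+\cup H^-$. Write $P$ for the perimeter in $\Int X'$, so that $P(W')=a$.

Choose $r>0$ such that balls of radius $r$ centered in $X$ are embedded in $\Int X'$, with all concentric spheres of area at most $b'-b$. The number $r$ may depend on $\tilde M$. A \emph{chain} is a finite sequence in $\mathcal A$ whose members have perimeter at most $b$, and in which consecutive members agree outside one such ball.

\smallskip
\noindent\textbf{Claim.} If $\Omega_i\in\mathcal A$, $P(\Omega_i)\le a$ and $\Omega_i\to\Omega$ in $L^1$, then some $\Omega_i$ is joined to $\Omega$ by a chain.

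\smallskip
To see this, pass to a subsequence for which the volumes of $\Omega_i\triangle\Omega$ are summable. By the coarea formula, we can cover $X$ by open balls $D_1,\dots,D_I$ of radius at most $r$, centered in $X$, such that $\Hn(\partial D_l\cap(\Omega_i\triangle\Omega))\to0$ for each $l$. We can also require that the spheres $\partial D_l$ carry no perimeter of $\Omega$ or of any $\Omega_i$. Put $U_l=D_1\cup\dots\cup D_l$ and $\Omega_{i,l}=(\Omega\cap U_l)\cup(\Omega_i\setminus U_l)\in\mathcal A$. By lower semicontinuity of the perimeter in $U_l$,
\[
P(\Omega_{i,l})\le P(\Omega;U_l)+P(\Omega_i;X'\setminus\overline{U_l})+o(1)\le P(\Omega_i)+o(1).
\]
So for large $i$ the sets $\Omega_i,\Omega_{i,1},\dots,\Omega_{i,I}=\Omega$ form a chain.

\emph{Step 2: minimization.} Let $\mathcal R$ be the class of sets joined to $W'$ by a chain. The infimum of $P$ on $\mathcal R$ is at most $a$. By compactness and the Claim, it is attained by some $\Omega\in\mathcal R$. The Claim also shows that $\Omega$ minimizes $P$ among all members of $\mathcal A$ that are sufficiently $L^1$-close to it.

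In small balls $\Omega$ minimizes perimeter even without the constraint on $H^\pm$. Indeed, let $\Omega'$ differ from $\Omega$ in a small ball centered on $S^+$. Since $S$ is minimal, $H^+$ minimizes perimeter in that ball. Therefore
\[
P(\Omega)\le P(\Omega'\cup H^+)\le P(\Omega')+P(H^+)-P(\Omega'\cap H^+)\le P(\Omega').
\]
The same argument applies at $S^-$, using complements if $H^-\not\subset W'$. As $n\le6$, the boundary $T=\partial\Omega\subset X$ is a smooth, closed, $2$-sided minimal hypersurface. A component touching $\partial X$ would be a copy of $S$, by the maximum principle. This is impossible because $\|T\|\le a<\|S\|$. Hence $T\subset\Int X=\tilde M\setminus S$, and $T$ is stable by local minimality.

Moreover, $T$ misses $\{|s|\le\delta_1\}$ for some $\delta_1$ independent of $\tilde M$. Otherwise there would be stable minimal hypersurfaces in one half of the open collar, of area at most $a$, with points approaching $S$. By \cite{SS} and the maximum principle, a subsequence would converge to a hypersurface containing $S$. This again contradicts $a<\|S\|$.

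Let $N\subset X$ be the closure of the component of $\Omega\cap\Int X$ adjacent to $S^+$. Its boundary consists of one or two copies of $S$ and some components of $T$.

\emph{Step 3: the sweepout.} Areas for $h$ are at most $e^{2t_1}$ times areas for $g$. So $S$ is a largest component of $\partial N$ for $h$, and Theorem \ref{song} gives the lower bound in \eqref{bound}.

For the upper bound we build a path in $N_L$. First fill the cylinders one at a time. Next add $N\cap W\cap B_j$ for $j=1,\dots,J$, growing each ball from its center. Finally follow a chain $W'=\Omega^0,\dots,\Omega^k=\Omega$. If $\Omega^l$ and $\Omega^{l+1}$ agree outside $B_r(x)$, use the sets $N\cap(\Omega^l\setminus B_\sigma(x))$ as $\sigma$ increases from $0$ to $r$, and then $N\cap(\Omega^{l+1}\setminus B_\sigma(x))$ as $\sigma$ returns to $0$. The cylinders stay filled, so the path ends at $N_L$. Put
\[
Z=\partial N\cup\big(\Int N\cap(\partial W\cup\partial B_1\cup\dots\cup\partial B_J)\big).
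\]
Outside $Z$, the boundaries have $h$-area at most $\|S\|$ in the first stage, and at most $e^{2t_1}b'<\|S\|$ afterwards. Each boundary lies in the union of a fixed set of finite area with one slice or one sphere, so there is no concentration of mass. Lemma \ref{sweep} gives \eqref{bound} with
$C_1=e^{2t_1}\big(2\|S\|+2a+\sum_j\|\partial B_j\|\big)$.
\end{proof}

\subsection{Variation of the widths along a conformal path}
The next lemma is an integrated form of the derivative formulas in \cite[Lemma 2]{MNS} and \cite[Lemma 1.5]{SZ}. The path is not assumed to be generic.

\begin{lem}\label{deriv}
Let $(N,g)$ be smooth, compact and connected, with strictly stable minimal boundary. Let $\varphi\ge0$ be smooth and locally constant near $\partial N$. Put $h_t=e^{2t\varphi/n}g$ and
\[
F_p(t)=\min\Big\{\int\varphi\,d\mu_V:\ V\in\mathcal V_p(N,h_t)\Big\},
\]
where $\mu_V$ is computed with $h_t$. Then $F_p$ is lower semicontinuous, and for every $t_0>0$,
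\[
\int_0^{t_0}F_p(t)\,dt\le\tw_p(N,h_{t_0})-\tw_p(N,h_0).
\]
\end{lem}

\begin{proof}
We may assume that $\varphi\not\equiv0$. Extend $N$, $g$ and $\varphi$ to a closed manifold. Suppose that metrics $h^j$ with strictly stable minimal boundary converge to $h_t$ in $C^q$. By Lemma \ref{cpt} and \eqref{lip}, any sequence $V_j\in\mathcal V_p(N,h^j)$ subconverges to an element of $\mathcal V_p(N,h_t)$. In particular the minimum is attained and $F_p$ is lower semicontinuous.

By White's structure theorem \cite{W91} and Smale's transversality theorem, the path $h_t$ can be approximated by smooth paths of $C^{q+4}$ metrics for which, at almost every time, all closed minimal hypersurfaces are non-degenerate; see the proof of \cite[Lemma 2]{MNS}. The strictly stable hypersurface $\partial N$ persists along these paths, by the implicit function theorem. Pull back by diffeomorphisms that tend to the identity and depend on $t$ in a $C^1$ way, as in \cite[Lemma 1.4]{SZ}. We obtain paths $h^j_t\to h_t$ in $C^1([0,t_0];C^q)$ with the same non-degeneracy, for which $\partial N$ itself is minimal and strictly stable.

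The function $w_j(t)=\tw_p(N,h^j_t)$ is Lipschitz. The pairs $(t,\Gamma)$ with $\Gamma$ connected, closed, $h^j_t$-minimal and non-degenerate lie on countably many $C^1$ arcs parametrized by $t$. Integer combinations of the areas along these arcs form a countable family of $C^1$ functions. For each such function $f$, the times where $f=w_j$, and $w_j'$ exists but differs from $f'$, are isolated and hence countable. So for almost every $t$ and every $V\in\mathcal V_p(N,h^j_t)$, the first variation formula gives
\[
w_j'(t)=\frac12\int\Tr_P(\partial_th^j_t)\,dV(x,P)=\int\varphi\,d\mu_V+o(1).
\]
The error tends to zero as $j\to\infty$, uniformly in $t$ and $V$. Thus the $w'_j$ are uniformly bounded below, and $\liminf_jw_j'(t)\ge F_p(t)$ for almost every $t$ by the first paragraph. Fatou's lemma and \eqref{lip} finish the proof.
\end{proof}

\subsection{A linear constancy theorem}
Put $d_S=\min\{1,\dist(\cdot,S)\}$ and $D(V)=\int d_S\,d\mu_V$.

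\begin{thm}\label{const}
Let $S$ be strictly stable in a complete manifold $(M,g)$, with collar $\{|s|\le\delta\}$, and let $U=\{|s|\le\delta/2\}$. There is a constant $C$ with the following property. Let $V\neq0$ be a weighted minimal hypersurface of finite mass disjoint from $S$, and put $R=\mu_V(M\setminus U)$. Then
\begin{enumerate}[label=\emph{(\alph*)}]
\item $R\ge1/C$ if $\spt V$ meets $U$;
\item $R/C\le D(V)\le CR$;
\item $D(V)\le\|V\|\,\bF_0(\nv S,\nv V)\le CR$;
\item $\|V\|\,\bF(\nv S,\nv V)\le CR\sqrt{\log(2+\|V\|)}$.
\end{enumerate}
The same $C$ works for all $C^3$-close metrics in which $S$ is minimal.
\end{thm}

The proof is given in the Appendix.

\section{Metric deformation and scarring for almost every parameter}\label{s3}

\begin{defn}
A strictly stable $S\subset(M,g)$ is \emph{sharply scarred} if there are weighted minimal hypersurfaces $V_k$ of finite mass and finite index, disjoint from $S$, with $\|V_k\|\to\infty$ and $\sup_kD(V_k)<\infty$.
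\end{defn}

This property is unchanged when $g$ is multiplied by a constant.

\begin{lem}\label{conn}
If $S$ is sharply scarred, then there are connected minimal hypersurfaces $\Sigma_k$ of finite area with $\sup_kD(\Sigma_k)<\infty$ that satisfy \emph{(i)--(iii)} of Theorem \ref{main}.
\end{lem}

\begin{proof}
By Theorem \ref{const}(b), $\mu_{V_k}(M\setminus U)$ is bounded. By (a), the number of components of $V_k$ meeting $U$, counted with multiplicity, is then bounded. Their total mass tends to infinity. Let $\Sigma_k$ be the largest one, taken with multiplicity one. Then $\|\Sigma_k\|\to\infty$ and $D(\Sigma_k)\le D(V_k)$. Parts (b)--(d) give (iii), after discarding finitely many terms.
\end{proof}

\begin{thm}\label{path}
Let $g$ be any complete metric on $M$, and let $S$ be dominant and strictly stable. Let $\chi:M\to[0,1]$ be smooth, equal to $1$ near $S$, and supported in the neighborhood $\{|s|<\delta_1\}$ given by Proposition \ref{unif}. Then there is $t_0>0$ such that $S$ is sharply scarred in $(M,e^{-2t\chi/n}g)$ for almost every $t\in(0,t_0)$.
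\end{thm}

\begin{proof}
Put $\varphi=1-\chi$. It suffices to consider $h_t=e^{2t\varphi/n}g$, which is a constant multiple of $e^{-2t\chi/n}g$ and equals $g$ near $S$. Choose $t_0\le t_1$ so small that $\{|s|\le\delta\}$ is a collar for every $h_t$ with $t\le t_0$.

Exhaust $M$ by compact domains $M_m\supset M_0$. Embed each $(M_m,g)$ isometrically in a closed manifold $(\tilde M_m,g)$, and extend $\varphi$ by $1$. Proposition \ref{unif} provides $T_m$ and $N_m$.

Let $f_m\ge0$ be a smooth function that equals $\dist(\cdot,T_m)^2$ near $T_m$ and vanishes on $\{|s|\le\delta_1\}$. In the metric $g_m=e^{2\epsilon_mf_m}g$ the hypersurface $T_m$ is still minimal, and its Jacobi eigenvalues have increased by $2n\epsilon_m$. So it is strictly stable. Take $\epsilon_m>0$ so small that $g_m\le e^{2t_1/n}g$ and $g_m\to g$ smoothly on compact subsets of $M$.

The function $\varphi$ is locally constant near $\partial N_m$, and the metrics $h_{m,t}=e^{2t\varphi/n}g_m$ satisfy \eqref{bound}. Let $F_{p,m}$ be the function of Lemma \ref{deriv} for $(N_m,g_m)$. Then
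\[
\int_0^{t_0}F_{p,m}(t)\,dt\le\big(p\|S\|+C_1\big)-p\|S\|=C_1\qquad\text{for all $p$ and $m$.}
\]
Applying Fatou's lemma twice gives
\[
\int_0^{t_0}\liminf_{p\to\infty}\,\liminf_{m\to\infty}F_{p,m}(t)\,dt\le C_1.
\]
So for almost every $t$ there is $R<\infty$ such that $\liminf_mF_{p,m}(t)<R$ for infinitely many $p$.

Fix such $t$ and $p$. For infinitely many $m$ there is $V_{p,m}\in\mathcal V_p(N_m,h_{m,t})$ with
\begin{equation}\label{mass}
\int(1-\chi)\,d\mu_{V_{p,m}}\le R,\qquad\int\chi\,d\mu_{V_{p,m}}\ge p\|S\|-R.
\end{equation}
These varifolds lie in $\tilde M_m\setminus S$. They have mass at most $p\|S\|+C_1$ and index at most $p$. By Lemma \ref{cpt}, their restrictions to $\Int M_m$ subconverge to a weighted minimal hypersurface $V_p$ in $(M,h_t)$, disjoint from $S$, with the same bounds. The first inequality in \eqref{mass} passes to the limit by lower semicontinuity. The second does so because $\chi$ has compact support. Hence $\|V_p\|\ge p\|S\|-R$ and $\mu_{V_p}(M\setminus U)\le R$. By Theorem \ref{const}(b), $D(V_p)$ is bounded independently of $p$.
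\end{proof}

\section{Dense and generic scarring along stable hypersurfaces}\label{s4}

Consider the pairs $(g,S)$ with $S$ dominant and strictly stable for $g$. Give metrics the weak topology and hypersurfaces the smooth topology. The space of these pairs is second countable. Strict stability and dominance are open conditions, so by the implicit function theorem the projection $(g,S)\mapsto g$ is a local homeomorphism. The space of pairs is therefore covered by countably many \emph{branches} $\{(g,S_g):g\in\mathcal O\}$, where $\mathcal O$ is weakly open and $S_g$ depends continuously on $g$. We fix such a cover.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Fix a complete metric $g$ and a strong neighborhood $\mathcal U$ of it. Choose functions $\chi_i\in C_c^\infty(M;[0,1])$, $i\in\mathbb N$, such that for each compact set and each neighborhood of it, some $\chi_i$ equals $1$ near the set and is supported in the neighborhood. For $\xi\in\Xi:=\prod_i(0,\epsilon_i)$ put
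\[
g_\xi=\exp\Big(-\frac2n\sum_i\xi_i\chi_i\Big)g.
\]
If the $\epsilon_i>0$ are small enough, the series converges uniformly on $M$ and in $C^\infty_{\mathrm{loc}}$, uniformly in $\xi$, and every $g_\xi$ is complete and lies in $\mathcal U$. Give $\Xi$ the product topology and the product of the uniform probability measures. We show that $g_\xi$ has the required property for almost every $\xi$.

Fix a branch, let $O=\{\xi:g_\xi\in\mathcal O\}$, and write $S_\xi=S_{g_\xi}$. Let $B\subset O$ be the set of $\xi$ for which $S_\xi$ is not sharply scarred. By Lemma \ref{conn} and the countability of the cover, it is enough to prove that $B$ is null.

First, $B$ is a Borel set. For positive integers $R,A,j$, let $G_{R,A,j}$ be the set of $\xi\in O$ for which $(M,g_\xi)$ contains a weighted minimal hypersurface $V$ with
\[
\|V\|\le j,\quad\Index(V)\le j,\quad\dist(\spt V,S_\xi)\ge\frac1j,\quad D(V)\le R,\quad\int(1-d_{S_\xi})\,d\mu_V\ge A.
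\]
The function $1-d_{S_\xi}$ has compact support, so this set is closed in $O$ by Lemma \ref{cpt}. Moreover $O\setminus B=\bigcup_R\bigcap_A\bigcup_jG_{R,A,j}$.

Let $e_i$ be the $i$-th coordinate direction. Let $B_i$ be the set of $\xi\in B$ such that $\xi+te_i\notin B$ for almost every sufficiently small $t>0$. It is Borel by Fubini's theorem. By the Lebesgue density theorem it meets each line in the direction $e_i$ in a null set. Hence $B_i$ is null.

For any $\xi\in O$, some $\chi_i$ satisfies the hypotheses of Theorem \ref{path} for $(g_\xi,S_\xi)$. For small $t$ we have $g_{\xi+te_i}=e^{-2t\chi_i/n}g_\xi$ and $S_{\xi+te_i}=S_\xi$. That theorem therefore shows that $B=\bigcup_iB_i$. So $B$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We first recall why, for a generic metric, every stable $S$ is strictly stable. Fix a compact set $K$ and a number $A$. Consider the metrics for which $K$ contains a connected closed minimal hypersurface, of area at most $A$, on which the scalar operator $-\Delta-|\mathrm{II}|^2-\Ric(\nu,\nu)$ has first eigenvalue zero. They form a closed set, by the curvature estimates of \cite{SS}. This set has empty interior: apply White's bumpy metrics theorem \cite{W17} in a closed manifold containing a neighborhood of $K$, and cut off the perturbation. Countably many pairs $(K,A)$ suffice.

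Choose a continuous function $\psi_1\to\infty$ with $\psi_1\le\sqrt\psi$ for large arguments. For a branch $\mathcal O$ and $k\in\mathbb N$, let $\mathcal O_k$ be the set of $g\in\mathcal O\cap\Int(\Tinf)$ that admit a connected, closed, non-degenerate minimal hypersurface $\Sigma$ with
\begin{equation}\label{open}
\Sigma\cap S_g=\emptyset,\qquad\|\Sigma\|>k,\qquad D(\Sigma)<\psi_1(\|\Sigma\|).
\end{equation}
This set is open, by the implicit function theorem.

It is also dense in the open set $\mathcal O\cap\Int(\Tinf)$. By the proof of (1), $S_g$ is sharply scarred for a dense set of $g$ there. For such $g$, the hypersurfaces of Lemma \ref{conn} are closed by thickness, and one of them, $\Sigma$, satisfies \eqref{open}. Multiply $g$ by $e^{2\epsilon f}$, where $f$ equals $\dist(\cdot,\Sigma)^2$ near $\Sigma$ and has compact support away from $S_g$, as in \cite{IMN}. Then $\Sigma$ stays minimal and its Jacobi spectrum shifts by $2n\epsilon$. For small $\epsilon>0$ it is non-degenerate, and \eqref{open} still holds.

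So the countably many sets $\mathcal O_k\cup(\Int(\Tinf)\setminus\overline{\mathcal O})$ are open and dense in $\Int(\Tinf)$. Let $g$ lie in all of them and in the generic set of the first paragraph. Each dominant, stable $S$ is then $S_g$ for some branch $\mathcal O$, and $g\in\mathcal O_k$ for all $k$. Theorem \ref{const} turns \eqref{open} into (iii), with $C\psi_1(\|\Sigma_k\|)$ in place of $C$. This is at most $\psi(\|\Sigma_k\|)$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
In the definition of $\mathcal O_k$, drop connectedness and add the condition
\begin{equation}\label{ind}
\big|\,\|\Sigma\|-\Index(\Sigma)\|S_g\|\,\big|<\psi_1(\|\Sigma\|).
\end{equation}
The set remains open, so only density needs proof. Fix $g\in\mathcal O$ and put $S=S_g$. Take $N$ from Proposition \ref{unif} with $T=\emptyset$. Take $h_t=e^{2t(1-\chi)/n}g$, $0\le t\le t_0$, as in Theorem \ref{path}, with $t_0$ as small as we wish.

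We use the following result of Song--Zhou \cite[Lemmas 1.4, 1.5 and the discussion before Theorem 3.2]{SZ}. The path $h_t$ has arbitrarily small perturbations $\hat h_t$, through $C^q$ metrics, with these properties. The cylindrical $p$-width $w(t)$ of the domain corresponding to $N$ is Lipschitz. For almost every $t$ there is a closed, non-degenerate minimal hypersurface $\Sigma$, disjoint from $S_{\hat h_t}$, with
\[
\|\Sigma\|=w(t),\qquad\Index(\Sigma)=p,\qquad w'(t)=\frac12\int_\Sigma\Tr_\Sigma\partial_t\hat h_t.
\]
Given $p$, make the perturbation so small that $w(t)$, $p\|S_{\hat h_t}\|$ and $w'(t)$ differ by at most $1$ from $\tw_p(N,h_t)$, $p\|S\|$ and $\int_\Sigma(1-\chi)$, respectively. By \eqref{bound}, $w(t_0)-w(0)\le C_1+2$. Hence at some time $t$,
\[
\int_\Sigma(1-\chi)\le\frac{C_1+2}{t_0}+1,\qquad\big|\,\|\Sigma\|-p\|S_{\hat h_t}\|\,\big|\le C_1+2.
\]
Move $S_{\hat h_t}$ to $S$ by a diffeomorphism close to the identity. Theorem \ref{const}(b) then bounds $D(\Sigma)$ independently of $p$. So \eqref{open} and \eqref{ind} hold if $p$ is large. By non-degeneracy they persist for a smooth metric close to $\hat h_t$. Since $q$ is arbitrarily large and $t_0$ arbitrarily small, $\mathcal O_k$ is dense in $\mathcal O$.
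\end{proof}

The last result shows that scarring can fail even when both ends have cross-sections only slightly larger than $S$.

\begin{prop}\label{example}
Let $(S,g_S)$ be closed and connected, let $\epsilon>0$, and consider the metric
\[
g=dr^2+(1+\epsilon\tanh^2r)\,g_S\qquad\text{on }S\times\mathbb R.
\]
Every metric in some strong neighborhood of $g$ is thick at infinity and has exactly one connected minimal hypersurface of finite area, which is strictly stable.
\end{prop}

\begin{proof}
Nearby metrics have bounded geometry, so they are thick by the monotonicity formula. The slice $\{r=0\}$ is strictly stable. For nearby metrics $g'$ it persists as a hypersurface $S_{g'}$, with a collar containing $\{|r|\le\eta\}$ for a fixed $\eta>0$. The slices with $|r|\ge\eta$ have nonzero mean curvature vector pointing towards $\{r=0\}$, and this condition is open in the strong topology. By the maximum principle, a closed minimal hypersurface for $g'$ lies in $\{|r|\le\eta\}$. It therefore equals $S_{g'}$.
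\end{proof}

\section{Appendix: Proof of Theorem \ref{const}}

\begin{proof}
We refine the proof of \cite[Theorem 2.1]{SZ} by using vector fields whose flows preserve the foliation of the collar; compare the area-decreasing retraction in \cite{MN16}. The constant $C$ may change from line to line.

A component of $V$ that meets $U$ is not contained in the collar. So it meets $\{|s|=3\delta/4\}$, and the monotonicity formula gives (a).

Use the flow of $\nabla s/|\nabla s|^2$ to write the metric on the collar as $g=u^2ds^2+g_s$, and let $\pi$ be the resulting projection to $S$. For an $n$-plane $P$ with unit normal $\nu$, define its tilt $\theta\in[0,1]$ by $\theta^2=1-g(\nu,u^{-1}\partial_s)^2$. Let $Y$ be a vector field such that $(\mathcal L_Yg)(\partial_s,e)=0$ for all $e$ tangent to the leaves $S_s$. Since $2\dv_PY=\Tr\mathcal L_Yg-(\mathcal L_Yg)(\nu,\nu)$, there is no term linear in $\theta$:
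\begin{equation}\label{quad}
|\dv_PY-\dv_{S_s}Y|\le C|\mathcal L_Yg|\,\theta^2.
\end{equation}
This applies to $Y=\partial_s$, and to every vector field on $S$ extended independently of $s$.

\emph{Height and tilt.} Work in $\{s>0\}$; the other side is symmetric. We have $\dv_{S_s}\partial_s=uH$. By \eqref{collar} and \eqref{quad}, there are $c,C_0>0$ such that for every function $f(s)\ge0$,
\[
\dv_P(f\partial_s)=f'\theta^2+f\dv_P\partial_s\ge(f'-C_0f)\theta^2+c\,sf.
\]
Let $\zeta(s)\geq 0$ be an even cutoff, equal to $1$ on $[-\delta/2,\delta/2]$ and supported in $(-\delta,\delta)$. Take $f=\zeta e^{C_0s}G$, where $G\ge0$ is nondecreasing. Since $\spt V$ has positive distance from $S$, we may use $f\partial_s$ on $\{s>0\}$ alone in the first variation formula. This gives
\[
\int_{\{0<s\le\delta/2\}}(G'\theta^2+c\,sG)\,dV\le CR\sup_{[\delta/2,\delta]}(G+G').
\]
Choose first $G=1+s$, and then $G=\log(1+s/\sigma)$ with $0<\sigma\le1$. Adding the two sides of $S$, we get
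\begin{equation}\label{flux}
\int_U(\theta^2+|s|)\,dV\le CR,\qquad\int_U\frac{\theta^2}{|s|+\sigma}\,dV\le CR\log(2+1/\sigma).
\end{equation}
We have $d_S\le C|s|$ on $U$ and $1/C\le d_S\le1$ outside $U$. So the first inequality proves (b). If $\spt V$ meets $U$, take $\sigma=R/\|V\|$. The Cauchy--Schwarz inequality, \eqref{flux} and (a) give
\begin{equation}\label{tilt}
\int_U\theta\,dV\le\Big(\int_U\frac{\theta^2}{|s|+\sigma}\,dV\Big)^{1/2}\Big(\int_U(|s|+\sigma)\,dV\Big)^{1/2}\le CR\sqrt{\log(2+\|V\|)}.
\end{equation}
If $\spt V$ misses $U$, this bound is trivial.

\emph{Distribution along $S$.} Let $\phi$ be a $1$-Lipschitz function on the Grassmann bundle with $|\phi|\le1$. Put $\phi_S(x)=\phi(x,T_xS)$, and let $\bar\phi$ be its average over $S$. Solve $\Delta_Sv=\phi_S-\bar\phi$ with $\int_Sv=0$. Schauder estimates give $\|v\|_{C^2}\le C$. Let $Y$ be the extension of $\nabla^Sv$ independent of $s$. By \eqref{quad},
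\[
|\dv_PY-(\phi_S\circ\pi-\bar\phi)|\le C(|s|+\theta^2).
\]
The first variation formula for $\zeta Y$, together with \eqref{flux}, shows that
\[
\Big|\int_U(\phi_S\circ\pi-\bar\phi)\,d\mu_V\Big|\le CR.
\]
On $U$ we have $|\phi-\phi_S\circ\pi|\le C(|s|+\theta)$. Therefore
\[
\big|V(\phi)-\bar\phi\,\|V\|\big|\le CR+C\int_U\theta\,dV,
\]
and (d) follows from \eqref{tilt}. If $\phi$ depends only on the base point, the term with $\theta$ is absent, which gives the upper bound in (c). The lower bound in (c) comes from the test function $d_S$. All constants used are uniform for $C^3$-close metrics in which $S$ is minimal.
\end{proof}

\end{document}
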